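\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LO}{\mathcal{LO}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\ebar}{\overline{\varepsilon}}
\DeclareMathOperator{\height}{height}

\title{Moving Chains of Homotopies in Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

On a smooth affine variety over an algebraically closed field, a projective module of top rank has a free summand of rank one exactly when its top Chern class vanishes. This is a theorem of Murthy \cite{Mu}. For more general rings, Nori proposed two substitutes for the Chow group in such questions. One is given by generators and relations, and was developed by Bhatwadekar and Sridharan \cite{BS1,BS2} into the Euler class groups $E^n(A)$. The other is a set of homotopy classes.

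To describe the latter, let $\LO(A,n)$ consist of the local orientations over a ring $A$, that is, the ideals $I$ equipped with a surjection $\omega:A^n\sur I/I^2$. Identifying the values at $T=0$ and $T=1$ of each element of $\LO(A[T],n)$ gives a quotient map
\[
\zeta:\LO(A,n)\longrightarrow \pi_0(\LO(A,n)).
\]
The quotient is also the set $\pi_0(Q_{2n})(A)$ of naive homotopy classes of $A$-points of a quadric (Lemma \ref{same}).

The main theorem of Mandal and Mishra \cite[Theorem 1.3]{MM1} makes this set an abelian group when $2n\geq \dim A+2$, provided that $A$ is regular and contains a field of characteristic different from $2$. We give a short proof, whose tools are prime avoidance, Nakayama's lemma and the Chinese remainder theorem. It uses neither regularity nor the field.

\begin{theorem}\label{main}
Let $A$ be any commutative noetherian ring of dimension $d$, and let $n\geq 2$ satisfy $2n\geq d+2$. The set $\pi_0(\LO(A,n))=\pi_0(Q_{2n})(A)$ carries a unique abelian group law such that
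\[
\zeta(K,\omega_K)+\zeta(I,\omega_I)=\zeta(KI,\omega_K\star\omega_I)
\]
whenever $\height(K)\geq n$ and $K+I=A$. Here $\omega_K\star\omega_I$ is the orientation of $KI$ which induces both $\omega_K$ and $\omega_I$.
\end{theorem}

Their comparison with the Euler class group \cite[Theorem 1.4]{MM1} follows, also under weaker hypotheses.

\begin{theorem}\label{euler}
Let $A$, $d$ and $n$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(1)] The map $\zeta$ induces a surjection of groups $\rho:E^n(A)\sur\pi_0(\LO(A,n))$.
\item[(2)] Assume that $\omega$ lifts to a surjection $A^n\sur I$ whenever $\height(I)\geq n$ and $\zeta(I,\omega)=0$. Then $\rho$ is bijective.
\item[(3)] The assumption in {\rm (2)} holds, by \cite{BK}, if $2n\geq d+3$ and $A$ is essentially smooth over an infinite perfect field.
\end{enumerate}
\end{theorem}

Theorem \ref{main} and parts (1) and (2) are proved here from the definitions. Part (3) is, as in \cite{MM1}, an application of a theorem of Bhatwadekar and Keshari, which is stated as Theorem \ref{BK} and used nowhere else.

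\begin{remark}
The difficulty in Theorem \ref{main} is that two representatives of a class are joined only by a \emph{chain} of homotopies. Even if the ends of the chain are comaximal with $K$, its intermediate vertices need not be. Mandal and Mishra deal with this by replacing the chain with a single homotopy \cite[Corollary 4.3]{MM1}. For that they prove a quadratic version of Lindel's theorem, using theorems of Ojanguren and Popescu, and this is where regularity and $1/2$ enter. The sequels \cite{MM2,MM3} take the same route. Asok and Fasel \cite{AF} construct the group law for smooth algebras from Morel's connectivity results and affine representability in $\mathbb{A}^1$-homotopy theory.

We keep the chain and move it off $V(K)$. A point of the quadric is moved by a vector $\lambda\in A^n$ which is subject to no condition. So the moves chosen at two consecutive vertices can be interpolated linearly along the homotopy between them (Proposition \ref{chain}). This step replaces all the results just mentioned, which we neither use nor reprove.
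\end{remark}

\begin{remark}
The interpolation is the only ingredient for which we claim novelty. Formula (\ref{move}), which moves one point, is from Asok and Fasel \cite[Lemma 2.1.5]{AF}. Das, Tikader and Zinna \cite[Lemma 2.13]{DTZ} combine it with prime avoidance. The closest precedent for Proposition \ref{chain} is \cite[Lemma 6.4]{MM1}, where a single homotopy, with ends already in good position, is modified by multiples of $T(1-T)$. The involution is from \cite[\S 5]{MM1}. Lemma \ref{same} is due to Fasel \cite[\S 2]{F} and to Mandal and Mishra, and our proof condenses that in \cite[\S 2]{MM2}. The topological model for the group law is Borsuk's cohomotopy group, as explained in \cite{AF}.
\end{remark}

Section \ref{prelim} moves points, Section \ref{homotopy} moves chains, and Section \ref{involution} supplies inverses. Both theorems are proved in Section \ref{group}. The definition of $E^n(A)$ is recalled in Appendix \ref{app}.

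\section{Notations and Preliminaries}\label{prelim}

\begin{notations}
We fix $n\geq 2$. The letters $A$ and $R$ denote commutative noetherian rings; in the applications $R$ is $A$ or $A[T]$. The unit ideal has height $\infty$, and the zero ring has dimension $-\infty$. For $f,g\in R^n$ we put $f\cdot g=\sum f_ig_i$, and $(f)$ is the ideal generated by the entries of $f$. Set
\[
Q_{2n}(R)=\{(s;f;g)\in R\times R^n\times R^n:\ f\cdot g=s(1-s)\}.
\]
An element $H$ of $Q_{2n}(A[T])$ or of $\LO(A[T],n)$ is a \emph{homotopy} from $H(0)$ to $H(1)$. It is reversed by $T\mapsto 1-T$. We write $\sim$ for the equivalence relation of being joined by a finite chain of homotopies, and $\pi_0$ for the set of classes.
\end{notations}

\begin{definition}
A \emph{lift} of an orientation $\alpha=(I,\omega)\in\LO(R,n)$ is a vector $f$, with entries in $I$, such that $\omega(e_i)=f_i+I^2$ for all $i$. Then $I=(f)+I^2$, and we write $\omega=\omega_f$. We call $\alpha$ \emph{global} if some lift generates $I$. Height and comaximality of orientations refer to their ideals, and $V(\alpha)=V(I)$. A ring homomorphism $\phi:R\to R'$ sends $(I,\omega_f)$ to $(\phi(I)R',\omega_{\phi(f)})$. The image of $\alpha$ under $A\to A[T]$ is written $\alpha[T]$.

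Let $\kappa=(K,\omega_K)$ and $\alpha=(I,\omega_I)$ be comaximal. By the Chinese remainder theorem they have a common lift $f$, unique modulo $(KI)^2$. The equality $KI=(f)+(KI)^2$ is checked locally, and we put
\[
\kappa\star\alpha=(KI,\omega_K\star\omega_I):=(KI,\omega_f).
\]
On pairwise comaximal orientations, $\star$ is commutative and associative, with identity $(R,0)$. It commutes with ring homomorphisms.
\end{definition}

For $\bv=(s;f;g)\in Q_{2n}(R)$, let $\BI(\bv)$ be the ideal $(f,s)$. Since $s=f\cdot g+s^2$, we get an orientation
\[
\eta(\bv)=(\BI(\bv),\omega_f).
\]
Conversely, let $f$ be any lift of any orientation $(I,\omega)$. Nakayama's lemma gives $s\in I$ with $(1-s)I\subseteq(f)$. Hence $(I,\omega)=\eta(s;f;g)$ for some $g$.

\begin{lemma}\label{same}
The map $\eta$ induces a bijection $\pi_0(Q_{2n})(A)\to\pi_0(\LO(A,n))$.
\end{lemma}

\begin{proof}
The map $\eta$ is surjective over $A$ and over $A[T]$, and commutes with the substitutions $T=0,1$. So it suffices to join two points $\bu=(s;f;g)$ and $\bu'=(s';f';g')$ with the same image $\alpha$.

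Suppose first that $f=f'$. In $A/(f)$, the idempotents $s$ and $s'$ generate the same ideal, so they are equal. Write $(s-s')^2=f\cdot c$ and $S=(1-T)s+Ts'$. Since
\[
S(1-S)=(1-T)s(1-s)+Ts'(1-s')+T(1-T)(s-s')^2,
\]
the triple $(S;\,f;\,(1-T)g+Tg'+T(1-T)c)$ is a homotopy from $\bu$ to $\bu'$.

In general, $F=f+T(f'-f)$ is a lift of $\alpha[T]$. So $\alpha[T]=\eta(H)$ for some $H$ with middle component $F$. By the first case, $\bu\sim H(0)\sim H(1)\sim\bu'$.
\end{proof}

For $\bv=(s;f;g)\in Q_{2n}(R)$ and any $\lambda\in R^n$, put $t=1-s$, $\mu=\lambda\cdot g$ and
\begin{equation}\label{move}
\bv^\lambda=(s';f';g'):=\bigl(s+t\mu;\ f+t^2\lambda;\ (1-\mu)g\bigr).
\end{equation}
This point lies in $Q_{2n}(R)$, because
\begin{equation}\label{ids}
f'\cdot g=ts'\qquad\text{and}\qquad 1-s'=t(1-\mu).
\end{equation}
The construction commutes with ring homomorphisms, and $\bv^0=\bv$. In particular $\bv^{T\lambda}$ is a homotopy from $\bv$ to $\bv^\lambda$.

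\begin{lemma}[Moving Lemma]\label{moving}
Let $\bv\in Q_{2n}(R)$, and let $K$ be an ideal with $\dim R/K<n$. Given $\xi\in R^n$ and $b\in R$, there is $\lambda\in\xi+bR^n$ such that every prime $\wp\supseteq\BI(\bv^\lambda)$ with $b\notin\wp$ satisfies
\[
\height(\wp)\geq n\qquad\text{and}\qquad K\not\subseteq\wp .
\]
For $b=1$, this says that $\BI(\bv^\lambda)$ has height $\geq n$ and is comaximal with $K$.
\end{lemma}

\begin{proof}
Use the notation of (\ref{move}), with $\lambda=\xi+b\nu$. Then $f'=h+a\nu$, where $h=f+t^2\xi$ and $a=bt^2$. We choose $\nu_1,\dots,\nu_n$ in turn. Let $\CP_i$ be the finite set of primes which do not contain $a$ and are minimal over $L+(f'_1,\dots,f'_{i-1})$, for $L=0$ or $L=K$. By prime avoidance, choose $\nu_i$ so that a maximal member of $\CP_i$ contains $\nu_i$ if and only if it does not contain $h_i$. Then $f'_i=h_i+a\nu_i$ lies in no member of $\CP_i$.

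Let $\wp\supseteq(f',s')$ with $b\notin\wp$. The second identity in (\ref{ids}) gives $t\notin\wp$, so $a\notin\wp$. Suppose that $L\subseteq\wp$, where $L=0$ or $L=K$. Starting from $\wp_n=\wp$, choose primes $\wp_{i-1}\subseteq\wp_i$ minimal over $L+(f'_1,\dots,f'_{i-1})$. Then $\wp_{i-1}\in\CP_i$, so $f'_i\in\wp_i\setminus\wp_{i-1}$. Thus $\height(\wp/L)\geq n$. For $L=0$ this is the first assertion. For $L=K$ it contradicts $\dim R/K<n$, which proves the second.
\end{proof}

\section{Homotopy}\label{homotopy}

We now apply the Moving Lemma first to the vertices of a chain, and then to its edges.

\begin{proposition}\label{chain}
Let $K\subseteq A$ be an ideal with $\dim A/K\leq n-2$, and let $\alpha\sim\alpha'$ be orientations comaximal with $K$. Then $\alpha$ and $\alpha'$ are joined by a chain of homotopies $\theta_1,\dots,\theta_m\in\LO(A[T],n)$, all comaximal with $K[T]$. If $\alpha$ and $\alpha'$ have height $\geq n$, the $\theta_i$ can also be taken of height $\geq n$.
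\end{proposition}

\begin{proof}
By Lemma \ref{same}, there are points $\bv_0,\dots,\bv_m\in Q_{2n}(A)$, with $\eta(\bv_0)=\alpha$ and $\eta(\bv_m)=\alpha'$, and homotopies $H_i$ from $\bv_{i-1}$ to $\bv_i$. Put $\lambda_0=\lambda_m=0\in A^n$. For $0<i<m$, use Lemma \ref{moving} to choose $\lambda_i\in A^n$ such that $\BI(\bv_i^{\lambda_i})$ has height $\geq n$ and is comaximal with $K$. Then all the orientations $\alpha_i=\eta(\bv_i^{\lambda_i})$, $0\leq i\leq m$, are comaximal with $K$, and $\alpha_0=\alpha$, $\alpha_m=\alpha'$.

Since $\dim A[T]/K[T]=\dim A/K+1<n$, Lemma \ref{moving} applies to $H_i$ and $K[T]$, with
\[
\xi=(1-T)\lambda_{i-1}+T\lambda_i,\qquad b=T(1-T).
\]
The resulting vector $\Lambda_i\in A[T]^n$ has $\Lambda_i(0)=\lambda_{i-1}$ and $\Lambda_i(1)=\lambda_i$. So $\theta_i=\eta(H_i^{\Lambda_i})$ is a homotopy from $\alpha_{i-1}$ to $\alpha_i$.

Let $\wp\in V(\theta_i)$. If $T(1-T)\notin\wp$, then $K\not\subseteq\wp$ and $\height(\wp)\geq n$, by the choice of $\Lambda_i$. Otherwise $\wp=(\mathfrak q,T)$ with $\mathfrak q\in V(\alpha_{i-1})$, or $\wp=(\mathfrak q,1-T)$ with $\mathfrak q\in V(\alpha_i)$. In these cases $K\not\subseteq\mathfrak q=\wp\cap A$ and $\height(\wp)\geq\height(\mathfrak q)$. Both assertions follow.
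\end{proof}

\begin{corollary}\label{add}
Let $\kappa=(K,\omega_K)\in\LO(A,n)$ with $\dim A/K\leq n-2$. If $\alpha\sim\alpha'$ and both are comaximal with $\kappa$, then $\kappa\star\alpha\sim\kappa\star\alpha'$.
\end{corollary}

\begin{proof}
Use the chain $\kappa[T]\star\theta_1,\dots,\kappa[T]\star\theta_m$.
\end{proof}

\section{The Involution}\label{involution}

The quadric has the involution $\Gamma(s;f;g)=(1-s;f;g)$. We use it to complete an orientation to a global one.

\begin{lemma}\label{residual}
Let $\alpha\in\LO(A,n)$, and let $K$ be an ideal with $\dim A/K<n$. There is an orientation $\beta$ of height $\geq n$, comaximal with both $\alpha$ and $K$, such that $\beta\star\alpha$ is global.
\end{lemma}

\begin{proof}
Write $\alpha=\eta(\Gamma(\bv))$. By Lemma \ref{moving}, choose $\lambda$ so that $\beta=\eta(\bv^\lambda)$ has height $\geq n$ and is comaximal with $K$. In the notation of (\ref{move}), the ideal of $\alpha$ is $(f,t)$, so $f'=f+t^2\lambda$ is a lift of $\alpha$ as well as of $\beta$. By (\ref{ids}), $1-s'$ is a multiple of $t$, and $t=f'\cdot g+t(1-s')$. Hence
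\[
(f,t)=(f',t)=(f',1-s').
\]
This ideal is comaximal with $(f',s')$, the ideal of $\beta$. Their product equals their intersection, and is $(f')$ because $s'(1-s')\in(f')$. So $\beta\star\alpha=((f'),\omega_{f'})$.
\end{proof}

\begin{lemma}\label{global}
If $\alpha\in\LO(A,n)$ is global, then $\alpha\sim(A,0)$.
\end{lemma}

\begin{proof}
Write $\alpha=((f),\omega_f)$ and put $F=(1-T)f+T(1,0,\dots,0)$. Then $((F),\omega_F)$ is a homotopy from $\alpha$ to $(A,0)$.
\end{proof}

\section{The Group Structure on $\pi_0(Q_{2n})(A)$}\label{group}

In this section $\dim A=d\leq 2n-2$. An ideal $K$ of height $\geq n$ then has $\dim A/K\leq d-n\leq n-2$, so all the preceding results apply to it. A product of ideals of height $\geq n$ again has height $\geq n$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\bv\sim\bv^\lambda$, Lemma \ref{moving} gives the following.
\begin{itemize}
\item[$(*)$] Every class has a representative of height $\geq n$ which is comaximal with any prescribed finite family of orientations of height $\geq n$.
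\end{itemize}
So any two classes can be written $x=\zeta(\kappa)$ and $y=\zeta(\alpha)$, with $\kappa$ of height $\geq n$ and comaximal with $\alpha$. We must then define
\[
x+y=\zeta(\kappa\star\alpha).
\]
Let $\kappa',\alpha'$ be a second such choice; no condition is put on the heights of $\alpha$ and $\alpha'$. By $(*)$, $y$ has a representative $\beta$ of height $\geq n$ comaximal with $\kappa$ and $\kappa'$. Corollary \ref{add}, applied with the fixed factors $\kappa$, $\beta$ and $\kappa'$ in turn, gives
\[
\kappa\star\alpha\ \sim\ \kappa\star\beta\ \sim\ \kappa'\star\beta\ \sim\ \kappa'\star\alpha'.
\]
Thus the sum is well defined and satisfies the stated formula.

By $(*)$, any three classes have pairwise comaximal representatives of height $\geq n$. So the sum inherits commutativity and associativity from $\star$, and $0=\zeta(A,0)$ is its identity. Finally, given $\alpha$, take $\beta$ from Lemma \ref{residual} with $K=A$. Then $\zeta(\beta)+\zeta(\alpha)=\zeta(\beta\star\alpha)=0$, by Lemma \ref{global}.
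\end{proof}

\subsection{The Euler Class Groups}

We use the notations $\LO^c$, $\varepsilon$ and $\ebar$ of Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{euler}, parts (1) and (2)]
Extend $\zeta$ linearly to the free abelian group on $\LO^c(A,n)$. By Theorem \ref{main}, the extension sends $\varepsilon(\alpha)$ to $\zeta(\alpha)$ for every $\alpha$ of height $\geq n$. By Lemma \ref{global}, it factors through a homomorphism $\rho$ on $E^n(A)$, and $\rho$ is onto by $(*)$.

By Lemma \ref{single}, an element of the kernel of $\rho$ has the form $\ebar(\alpha)$, where $\alpha$ has height $\geq n$ and $\zeta(\alpha)=0$. Under the assumption of (2), $\alpha$ is global, so $\ebar(\alpha)=0$.
\end{proof}

Part (3) rests on the following result.

\begin{theorem}[{Bhatwadekar and Keshari \cite[Theorem 4.13]{BK}}]\label{BK}
Let $B$ be a regular domain, essentially of finite type over an infinite perfect field, with $2n\geq\dim B+3$. Let $\CI\subseteq B[T]$ be an ideal of height $n$, and let $F\in B[T]^n$ satisfy $\CI=(F)+T\CI^2$. Then $\CI=(F')$ for some $F'\in B[T]^n$ congruent to $F$ modulo $T\CI^2$.
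\end{theorem}

\begin{proof}[Proof of Theorem \ref{euler}, part (3)]
Let $\alpha$ have height $\geq n$, with $\zeta(\alpha)=0$. The ring $A$ is a finite product of regular domains, and $\alpha$ is global if it is so over each factor. So we may assume that $A$ is a domain. By Proposition \ref{chain} with $K=A$, a chain of homotopies of height $\geq n$ leads from the global orientation $(A,0)$ to $\alpha$. It therefore suffices to show that a homotopy $\theta=(\CI,\omega)$ of height $\geq n$ is global whenever $\theta(0)$ is, since $\theta(1)$ is then global too. We may assume that $\CI\neq A[T]$.

We argue as in \cite[Remark 3.9]{BS1}. Since $\CI^2$ maps onto $\CI(0)^2$, there is a lift $F$ of $\theta$ such that $F(0)$ generates $\CI(0)$. Then $\CI\subseteq(F,T)$, so every prime containing $(F)+T\CI^2$ contains $\CI$. At each prime containing $\CI$, the vector $F$ generates $\CI$, by Nakayama's lemma. Hence $\CI=(F)+T\CI^2$, and $\height(\CI)=n$ by Krull's height theorem. Theorem \ref{BK} now shows that $\theta$ is global.
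\end{proof}

\appendix

\section{Preliminaries on Euler Class Groups}\label{app}

We use the groups of \cite{BS2} in the form given in \cite[Appendix A]{MM1}.

\begin{definition}
Let $\LO^c(A,n)$ be the set of orientations $\alpha$ of height $\geq n$ with $V(\alpha)$ nonempty and connected. Any $\alpha=(I,\omega)$ of height $\geq n$ is a product $\alpha_1\star\dots\star\alpha_m$ of pairwise comaximal members of $\LO^c(A,n)$, with $m\geq 0$. The factors correspond to the connected factors of the ring $A/I$, and are unique up to order. Put $\varepsilon(\alpha)=\sum\alpha_i$ in the free abelian group on $\LO^c(A,n)$. The \emph{Euler class group} $E^n(A)$ is the quotient of this free group by the subgroup generated by the $\varepsilon(\alpha)$, for $\alpha$ global of height $\geq n$. We write $\ebar(\alpha)$ for the image of $\varepsilon(\alpha)$.
\end{definition}

By construction, $\ebar(\alpha\star\beta)=\ebar(\alpha)+\ebar(\beta)$ for comaximal $\alpha,\beta$ of height $\geq n$. The next fact is standard; compare \cite[Remark 4.14]{BS1}.

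\begin{lemma}\label{single}
If $2n>\dim A$, every element of $E^n(A)$ equals $\ebar(\alpha)$ for some $\alpha$ of height $\geq n$.
\end{lemma}

\begin{proof}
The elements of this form include $0$ and the generators, so it is enough to see that they are closed under subtraction. Given $\kappa=(K,\omega_K)$ and $\alpha$ of height $\geq n$, we have $\dim A/K<n$. With $\beta$ as in Lemma \ref{residual},
\[
\ebar(\kappa)-\ebar(\alpha)=\ebar(\kappa)+\ebar(\beta)=\ebar(\kappa\star\beta).\qedhere
\]
\end{proof}

\end{document}
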